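\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{When Computing Twice Is as Good as Computing Everywhere: Exact Downloading Times in Mobile Edge Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a mobile edge computing network with $M$ edge nodes and $N\ge M$ users, the computed results can be downloaded in normalized time $N/M$ if every node executes every task, and never faster. Known schemes reach this limit only with such full replication. This paper shows that it is attained exactly with far less computation. For binary offloading, we characterize all task assignments that attain the limit and find the minimum computation load, which is $1+M(M-1)/N$ when $M$ divides $N$. If in addition $N\ge M(M-1)$, this determines the optimal upload-download latency pair at every integer load. For partial offloading, computing each bit twice on average suffices whenever $N\ge12M$, however many edge nodes there are. More generally, the required load stays bounded in growing networks if and only if $N/M$ stays bounded away from $1$. We also determine the exact downloading time at small loads for every $M$ and $N$. The converses hold for arbitrary coding schemes.
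\end{abstract}

\section{Introduction}
Mobile edge computing (MEC) lets users hand their computations to servers at nearby edge nodes (ENs). For tasks with large outputs, much of the delay is spent returning the results over a shared downlink. Li, Tao and Chen \cite{LTC} proposed to shorten this phase by computation replication, since a result computed at several ENs can be transmitted by them jointly. In analogy with coded distributed computing \cite{CDC}, they asked for the best pair of normalized uploading time (NULT) and normalized downloading time (NDLT) when each input bit is processed at $r$ ENs on average. With $M$ ENs, $N$ users and integer $r$, they achieved the NDLT $\min\{1+N/M,N/r\}$ for binary offloading when $M$ divides $N$, and $\max\{1+(N-r)/M,1\}$ for partial offloading. Both are within a factor of $2$ of the full-cooperation value $\max\{N/M,1\}$.

The downlink is an interference network with partly cooperating transmitters. Its degrees of freedom (DoF) are also a central question in caching \cite{MN,NMA,XTL,HND,Girgis}, coordinated multi-point transmission \cite{AEV,EAV} and wireless MapReduce \cite{BW}. The partial offloading NDLT above is that of Girgis et al.\ \cite{Girgis}, who also gave a cut-set bound. Under the usual symmetric placement, the optimum is known for $r=1$ \cite{CJX}, for $r=N-1$ \cite{MN,XTL,Girgis}, and for $r\ge\min\{M,N\}$. When $N=M$, full DoF requires every transmitter to know every message \cite{AEV}. To our knowledge, all existing schemes for $N>M$ also need $r=M$ to reach $N/M$. We therefore ask: \emph{How much computation is needed to remove the interference penalty completely?}

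Our schemes are designed on a virtual channel, in which the inputs of one time slot may leak into other slots with gains of our choice. As long as the leakage matrices commute, this channel can be simulated on the actual one at no cost in DoF. Take $M=3$ and $N=6$, and let each EN compute four tasks, so that $r=2$. In one slot the ENs reach only a three-dimensional subspace of the six users' signal space. The rest of the desired vector is described by three parity checks. Each check can be chosen to involve only four users, so one EN can compute it. The ENs send these checks in a second slot, and the leakage adds the missing component to the first. All six users are served in two slots, which is optimal. The scheme of \cite{LTC} needs three.

For binary offloading with $N\ge M$, we show that a Hall-type condition on the task assignment is necessary and sufficient for the NDLT $N/M$. The least load that meets it is $\frac MN(M-1+\lceil N/M\rceil)$. Thus, when $M$ divides $N$, computing each task twice is enough exactly when $N\ge M(M-1)$.

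For partial offloading, a linear number of users is enough. We prove that load $1+12M/N\le2$ attains the NDLT $N/M$ whenever $N\ge12M$. For every $\delta>0$, a load depending only on $\delta$ attains it whenever $N\ge(1+\delta)M$. Hence there is a transition at $N=M$: a square network needs load $M$, whereas any fixed excess ratio of users brings the requirement down to a constant. The scheme uses every transmit dimension, and each data symbol disturbs only outputs that the few ENs knowing it can repair.

Several ingredients have earlier sources. Our signal spaces are the polynomial spaces of Cadambe and Jafar \cite{CJ}, and replacing a channel by a more convenient one is in the spirit of \cite{Nazer,SA}. The binary scheme uses codes with prescribed zero patterns \cite{DSY,BGM}, under rate constraints familiar from communication for omniscience \cite{CN}. Each level of the partial scheme has the coordinate structure of optimal-access storage codes \cite{YB}. The converses follow from the known genie-aided cut-set argument \cite{AEV,Girgis}. Our contribution is the schemes that meet them. We do not obtain the whole tradeoff curve, and Section~\ref{conc} states what is left open.

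Section~\ref{model} formulates the problem. Sections~\ref{bin} and~\ref{par} treat binary and partial offloading, and the appendices prove the supporting lemmas.

\textbf{Notations:} $[a]=\{1,\dots,a\}$. $\FF$ is the field of complex rational functions in $MN$ indeterminates $g_{ji}$, and $G=(g_{ji})\in\FF^{N\times M}$.

\section{Problem Formulation}\label{model}
\subsection{MEC Network Model}
We use the model of \cite{LTC}, with $M\ge2$ ENs and $N\ge2$ users, each having one antenna. In downlink channel use $u$, user $j$ receives
\[
Y_j(u)=\sum_{i\in[M]}g_{ji}(u)X_i(u)+Z_j(u),
\]
where $Z_j(u)\sim\mathcal{CN}(0,1)$ and each EN has average power $P$. The coefficients are i.i.d.\ over links and time and are known to all nodes. They have a bounded density and a finite second moment, as under Rayleigh fading. The uplink is modeled in the same way.

\subsection{Task Offloading Procedure}
Each task has $L$ input bits and $\widetilde L$ output bits. Before transmission, task $j$ is split without coding into subtasks indexed by the nonempty sets $\Phi\subseteq[M]$. Subtask $(j,\Phi)$ is a fraction $\omega_{j,\Phi}$ of the task and is uploaded to, and executed by, exactly the ENs in $\Phi$. Its output consists of $\omega_{j,\Phi}\widetilde L$ uniform bits, independent of the other outputs. \emph{Partial offloading} allows any fractions with $\sum_\Phi\omega_{j,\Phi}=1$. \emph{Binary offloading} assigns all of task $j$ to a single set $\Phi_j$.

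In the downloading phase, each EN sends an arbitrary function of the outputs it has computed and of the channel coefficients. User $j$ must decode its whole output with vanishing error probability.

\subsection{Performance Metric}
\begin{definition}
The computation load is $r=\frac1N\sum_{j,\Phi}|\Phi|\,\omega_{j,\Phi}$. If downloading takes $T^d$ channel uses, the NDLT is
\[
\tau^d=\lim_{P\to\infty}\lim_{\widetilde L\to\infty}\frac{T^d\log P}{\widetilde L}.
\]
The NULT $\tau^u$ is defined likewise from the uploading time and $L$.
\end{definition}

Let $\tau^d_b(r)$ and $\tau^d_p(r)$ be the infima of the achievable NDLTs at load $r$ for binary and partial offloading. Extra copies can be ignored, so both are nonincreasing in $r$.

\begin{definition}
The \emph{interference-free loads} $r_b^*$ and $r_p^*$ are the infima of the loads at which $\tau^d_b$ and $\tau^d_p$, respectively, equal $\max\{N/M,1\}$.
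\end{definition}

For $N\le M$ both loads equal $N$ (Section~\ref{pconv}), so the case of interest is $N>M$.

\section{Communication Latency Analysis for Binary Offloading}\label{bin}
\subsection{Main Results}
For a binary assignment and $\cA\subseteq[M]$, let $n_\cA=|\{j:\Phi_j\subseteq\cA\}|$ be the number of tasks computed only inside $\cA$.

\begin{theorem}[Achievable result]\label{t1}
Let $N\ge M$. A binary assignment achieves the NDLT $N/M$ if
\begin{equation}\label{hall}
n_\cA\le|\cA|\Big(\frac NM-1\Big)\quad\text{for every proper subset }\cA\subset[M].
\end{equation}
Such an assignment exists with load $\frac MN(M-1+\lceil N/M\rceil)$.
\end{theorem}

\begin{theorem}[Converse]\label{t2}
Let $N\ge M$. Every binary assignment has $\tau^d\ge N/M$ and, for every nonempty proper $\cA\subset[M]$,
\[
\tau^d\ge\min\Big\{1+\frac{n_\cA}{|\cA|},\ \frac N{|\cA|}\Big\}.
\]
\end{theorem}

\begin{corollary}[Optimality]\label{c1}
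Let $N\ge M$. A binary assignment achieves the NDLT $N/M$ if and only if \eqref{hall} holds, and
\[
r_b^*=\frac MN\Big(M-1+\Big\lceil\frac NM\Big\rceil\Big).
\]
If $M$ divides $N$ and $N\ge M(M-1)$, then at each integer load one assignment minimizes both latencies, and the optimal pair is
\[
(\tau^u,\tau^d)=\begin{cases}\big(1+N/M,\ 1+N/M\big),&r=1,\\ \big(\min\{1+Nr/M,N\},\ N/M\big),&2\le r\le M.\end{cases}
\]
\end{corollary}

The NULT in this corollary, and its optimality, are from \cite[Theorems 1 and 2]{LTC}.

\begin{remark}
The theorems also determine, to within $1/M$, the NDLT of every assignment in which each EN computes at least $M-1$ tasks. Here $N-n_\cA\ge|\cA|$ for proper $\cA$, so Theorem~\ref{t2} gives the lower bound
\[
\tau_1=\max\Big\{\frac NM,\ 1+\max_{\emptyset\ne\cA\ne[M]}\frac{n_\cA}{|\cA|}\Big\}.
\]
Add $\lceil M\tau_1\rceil-N$ simulated users whose results are known at all ENs. Then \eqref{hall} holds, so $\lceil M\tau_1\rceil/M$ is achievable.
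\end{remark}

\subsection{Achievable task offloading scheme for Theorem~\ref{t1}}
\subsubsection{Task assignment and uploading}
Let $\cC_i$ be the set of tasks computed by EN $i$, and let $\cC_\cJ=\bigcup_{i\in\cJ}\cC_i$. Taking $\cJ=[M]\setminus\cA$, condition \eqref{hall} becomes
\begin{equation}\label{hall2}
|\cC_\cJ|\ge M+|\cJ|\Big(\frac NM-1\Big)\quad\text{for every nonempty }\cJ\subseteq[M].
\end{equation}
Place the users on a cycle. Let $\cC_i$ consist of $w=M-1+\lceil N/M\rceil\le N$ consecutive users, starting at user $\lfloor(i-1)N/M\rfloor+1$.

Consider the windows indexed by $\cJ$. Each contributes to $|\cC_\cJ|$ the smaller of $w$ and the distance from its start to the next start in $\cJ$. If no distance exceeds $w$, then $|\cC_\cJ|=N$. Otherwise one window contributes $w$, and each of the others contributes at least $\lfloor N/M\rfloor\ge N/M-1$. In both cases \eqref{hall2} holds. The load is $Mw/N$.

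The windows may be lengthened to any $w\le N$. The alignment scheme of \cite[Appendix A]{LTC} uses only the fact that each EN wants $w$ tasks. Together with time division, it gives the NULT $\min\{1+w,N\}$.

\subsubsection{Virtual channels}
The following tool serves both offloading modes.

\begin{definition}
A \emph{virtual channel} with $n$ slots is given by matrices $E_{ji}\in\FF^{n\times n}$ that commute pairwise and are strictly lower triangular in a common ordering of the slots. It maps inputs $x_1,\dots,x_M\in\FF^n$ to the outputs
\[
y_j=\sum_{i\in[M]}(g_{ji}I+E_{ji})x_i .
\]
A \emph{virtual scheme} is a set of user-slot pairs $(j,t)$, called streams, each with a set $\Phi(j,t)\subseteq[M]$, together with an $\FF$-linear map from data $a_{j,t}\in\FF$ to inputs. We require that $y_j(t)=a_{j,t}$ for every stream, and that $x_i$ depend only on the data with $i\in\Phi(j,t)$.
\end{definition}

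Nothing is required of the outputs that are not streams.

\begin{lemma}\label{virt}
Suppose a virtual scheme with $n$ slots has $d$ streams for each user. Split task $j$ into $d$ equal parts, and assign the part belonging to stream $(j,t)$ to the ENs $\Phi(j,t)$. Then the NDLT $n/d$ is achievable on the actual downlink.
\end{lemma}

The proof is in Appendix~\ref{avirt}.

\subsubsection{Results downloading}
Fix any assignment satisfying \eqref{hall2}. We need parity checks for the column space of $G$ that individual ENs can evaluate.

\begin{lemma}\label{checks}
Let $m_1,\dots,m_M$ be nonnegative integers with sum $N-M$, such that $\sum_{i\in\cJ}m_i\le|\cC_\cJ|-M$ for all nonempty $\cJ$. Then there is a matrix $\Pi\in\FF^{(N-M)\times N}$ of rank $N-M$ with $\Pi G=0$, whose rows can be allotted to the ENs so that EN $i$ has $m_i$ rows, all supported in $\cC_i$.
\end{lemma}

This is a form of \cite[Proposition 2.1]{BGM}, and Appendix~\ref{achecks} gives a short proof.

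We use a theorem of Edmonds \cite{Edmonds}. If $f$ is nonnegative, nondecreasing and integer valued on nonempty sets, and submodular on intersecting pairs, then the polytope
\[
\Big\{m\in\mathbb R_{\ge0}^M:\ \sum_{i\in\cJ}m_i\le f(\cJ)\ \text{ for all }\cJ\neq\emptyset\Big\}
\]
has integer vertices. Apply this to $f(\cJ)=|\cC_\cJ|-M$. By \eqref{hall2}, the point with all coordinates $N/M-1$ lies in the polytope, on the face $\sum_im_i=N-M$. It is therefore the average of finitely many integer points $m^{(1)},\dots,m^{(d)}$ of that face, with repetitions allowed. Let $\Pi^{(1)},\dots,\Pi^{(d)}$ be the corresponding matrices from Lemma~\ref{checks}.

Since $|\cC_i|\ge M$ and any $M$ rows of $G$ are independent, there is $V\in\FF^{M\times N}$ with $VG=I$ whose $i$th row is supported in $\cC_i$. The matrix $I-GV$ vanishes on the column space of $G$, which is the kernel of $\Pi^{(\ell)}$. Hence there are matrices $R^{(\ell)}$ with
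\begin{equation}\label{split}
I=GV+R^{(\ell)}\Pi^{(\ell)},\qquad \ell\in[d].
\end{equation}

The virtual channel has $d(N/M-1)$ \emph{check slots} followed by $d$ \emph{data slots}. Data slot $\ell$ carries a vector $a^{(\ell)}\in\FF^N$, with one stream for each user. In that slot, EN $i$ inputs $(Va^{(\ell)})_i$. EN $i$ is also allotted $\sum_\ell m_i^{(\ell)}=d(N/M-1)$ entries of the vectors $\Pi^{(\ell)}a^{(\ell)}$, and it inputs one of them in each check slot. All these inputs involve only users in $\cC_i$.

If EN $i$ uses check slot $c$ for row $\rho$ of $\Pi^{(\ell)}$, set $E_{ji}(\ell,c)=R^{(\ell)}_{j\rho}$ for every $j$. All other entries are zero. These matrices map check slots to data slots, so the product of any two is zero and they commute. By \eqref{split}, the vector of outputs in data slot $\ell$ is
\[
GVa^{(\ell)}+R^{(\ell)}\Pi^{(\ell)}a^{(\ell)}=a^{(\ell)}.
\]
Each user has $d$ streams in $dN/M$ slots, so Lemma~\ref{virt} proves Theorem~\ref{t1}.

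\subsection{Proof of Converse for Theorem~\ref{t2} and Corollary~\ref{c1}}
The next bound is the cut-set bound of \cite{AEV,Girgis}, written for an arbitrary assignment. Appendix~\ref{acut} contains its proof.

\begin{lemma}\label{cut}
For $\cA\subseteq[M]$ and $\cB\subseteq[N]$ with $|\cA|=|\cB|=k\ge1$,
\[
\tau^d\ge1+\frac1k\sum_{j\notin\cB}\sum_{\Phi\subseteq\cA}\omega_{j,\Phi}.
\]
\end{lemma}

Taking $k=\min\{M,N\}$ gives $\tau^d\ge\max\{N/M,1\}$. For a proper $\cA$ of size $k$, choose $\cB$ to contain as few users with $\Phi_j\subseteq\cA$ as possible. The double sum is then $\min\{n_\cA,N-k\}$, which proves Theorem~\ref{t2}.

If \eqref{hall} fails at $\cA$, both terms in the minimum of Theorem~\ref{t2} exceed $N/M$. So \eqref{hall} is necessary. By \eqref{hall2} with $\cJ=\{i\}$, every EN must then compute at least $M-1+\lceil N/M\rceil$ tasks, which gives $r_b^*$.

Finally, let $M$ divide $N$ and $N\ge M(M-1)$, so that $r_b^*\le2$. For integer $r\ge2$, windows of length $Nr/M$ achieve the stated pair. For $r=1$, the pair is achieved in \cite{LTC}. Some EN then has $n_{\{i\}}\ge N/M$, and Theorem~\ref{t2} gives $\tau^d\ge1+N/M$. This proves Corollary~\ref{c1}.

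\subsection{Numerical Example}
The table compares the two schemes at the load $r_b^*$. The scheme of \cite{LTC} reaches the optimal value only at load $M$.

\begin{center}
\begin{tabular}{c|cccc}
\hline
$(M,N)$ & $(3,6)$ & $(5,10)$ & $(10,30)$ & $(10,90)$\\ \hline
$r_b^*$ & 2 & 3 & 4 & 2\\
NDLT of \cite{LTC} at $r_b^*$ & 3 & 3 & 4 & 10\\
Optimal NDLT at $r_b^*$ & 2 & 2 & 3 & 9\\ \hline
\end{tabular}
\end{center}

\section{Communication Latency Analysis for Partial Offloading}\label{par}
\subsection{Main Results}
\begin{theorem}[Achievable result]\label{t3}
Partial offloading achieves the following, in each case with NULT $1+(N-1)r/M$.
\begin{enumerate}
\item[(a)] If $N\ge12M$, the NDLT $N/M$ at every load $r\ge1+12M/N$.
\item[(b)] If $N\ge(1+\delta)M$ with $0<\delta\le1$, the NDLT $N/M$ at every load $r\ge r(\delta)$, where
\[
r(\delta)=1+24m^3\big(\lceil\ln8m\rceil+2\big),\qquad m=\lceil3/\delta\rceil .
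\]
\item[(c)] For all $M$ and $N$, the NDLT $1+(N-1)(2-r)/M$ at every load
\[
1\le r\le r_0=1+\frac{M-1}{2N+M-3}.
\]
\end{enumerate}
\end{theorem}

The NULT is the same as in \cite[Theorem 3]{LTC}, so the gain in downloading costs no extra uploading time.

\begin{theorem}[Converse]\label{t4}
For all $M$, $N$ and $r$,
\[
\tau^d_p(r)\ge\max\Big\{\frac NM,\ 1,\ 1+\frac{(N-1)(2-r)}M\Big\}.
\]
If $N\ge M$, then also
\[
\tau^d_p(r)\ge1+\frac{(N-M+1)(M-r)}{M(M-1)},\qquad\text{and hence}\qquad r_p^*\ge1+\frac{M-1}{N-M+1}.
\]
\end{theorem}

\begin{corollary}[Optimality]\label{c2}
\hfill
\begin{enumerate}
\item If $N\ge12M$, then $\tau^d_p(r)=N/M$ for all $r\ge2$, and $\frac{M-1}N\le r_p^*-1\le\frac{12M}N$.
\item Along networks with $N\ge M\to\infty$, the load $r_p^*$ stays bounded if and only if $\liminf N/M>1$.
\item For all $M$ and $N$, we have $\tau^d_p(r)=1+(N-1)(2-r)/M$ on $[1,r_0]$.
\end{enumerate}
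\end{corollary}

For example, with $M=100$ and $N=1200$, earlier schemes need load $100$ to remove the penalty. Binary offloading needs exactly $9.25$, and partial offloading needs at most $2$. In a square network, part 3 gives the exact tradeoff for $1\le r\le4/3$, and its slope is $N-1$ times that of \cite{LTC}.

\begin{remark}
Our partitions are the same for all users, so they also serve as uncoded cache placements. In the cache-aided interference network of \cite{MN,Girgis} with $N\ge12M$, the full-cooperation sum DoF $M$ is therefore achieved when the transmitters together store just two copies of the library.
\end{remark}

\subsection{Achievable task offloading scheme for Theorem~\ref{t3}}
\subsubsection{A multilevel virtual channel}
Fix levels $s=1,\dots,S$. Level $s$ has an integer $q_s\ge1$ and a family $\cF_s$ of subsets of $[M]$ that is closed under taking supersets. We call these subsets \emph{overloaded}, and we require $\cF_S=\emptyset$.

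A slot is an array $t=(t_{s,i})_{s\in[S],i\in[M]}$ with $t_{s,i}\in\{0,\dots,q_s-1\}$, so there are $n=\prod_sq_s^M$ slots. The ENs in $T_s(t)=\{i:t_{s,i}=0\}$ are \emph{marked} at level $s$. Write $t[s,i\leftarrow v]$ for the slot obtained by setting $t_{s,i}=v$. With complex constants $\zeta$ to be chosen, the virtual channel is
\begin{equation}\label{vc}
y_j(t)=\sum_{i\in[M]}g_{ji}x_i(t)+\sum_{s=1}^S\sum_{i\in T_s(t)}\sum_{v=1}^{q_s-1}\zeta_{j,s,i,v}\,x_i\big(t[s,i\leftarrow v]\big).
\end{equation}
Here $E_{ji}=\sum_sE_{j,s,i}$, where $E_{j,s,i}$ acts only on coordinate $(s,i)$ and maps its nonzero values to the value $0$. Operators on different coordinates commute, and two operators on the same coordinate have product zero. All are strictly lower triangular when the slots are ordered by their total number of marks. So \eqref{vc} is a virtual channel.

Let $\sigma(t)$ be the first level that is not overloaded, that is, the least $s$ with $T_s(t)\notin\cF_s$. Define
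\[
\Phi(t)=\bigcup_{s\le\sigma(t)}T_s(t),\qquad o(i,t)=t[\sigma(t),i\leftarrow0].
\]
Adding marks can only increase $\sigma(t)$ and enlarge $\Phi(t)$. We say that slot $o(i,t)$ \emph{owns} the input $x_i(t)$. Let $\kappa(t)$ be the number of inputs owned by slot $t$, so that $\sum_t\kappa(t)=Mn$.

For example, let $M=2$, $S=1$ and $q_1=2$. Slot $(1,1)$ owns nothing, slot $(0,1)$ owns two inputs of EN 1, slot $(1,0)$ owns two inputs of EN 2, and slot $(0,0)$ owns the remaining four. These slots will serve $0$, $2$, $2$ and $4$ users.

\subsubsection{Task partition and results downloading}
\begin{lemma}\label{own}
If $\kappa(t)\le N$ for every slot $t$, then the NDLT $N/M$ is achievable at load $\EE|\Phi(o(i,t))|$, where $(i,t)$ is uniformly distributed.
\end{lemma}

\begin{proof}
Give slot $t$ one stream for each user $j\le\kappa(t)$, with $\Phi(j,t)=\Phi(t)$. We solve the equations $y_j(t)=a_{j,t}$ by back-substitution.

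\emph{Order.} Compare slots lexicographically by
\[
\psi(t)=\Big(\sigma(t),\ |T_{\sigma(t)}(t)|,\ -\sum_{s\ne\sigma(t)}|T_s(t)|\Big).
\]
The input $x_i(t)$ occurs only in the outputs of slot $t$ and of the slots $t[s,i\leftarrow0]$. A new mark at a level $s\ne\sigma(t)$ leaves the first two components of $\psi$ unchanged and decreases the third. A new mark at level $\sigma(t)$ either increases the first component, or preserves it and increases the second. Hence, among the slots in which an input occurs, its owner has strictly the largest $\psi$.

\emph{Solvability.} Process the slots in decreasing order of $\psi$. When slot $t'$ is reached, the only undetermined inputs in its outputs are the $\kappa(t')$ inputs that it owns. Such an input $x_i(t)$ enters $y_j(t')$ with coefficient $g_{ji}$ if $t=t'$. Otherwise the coefficient is $\zeta_{j,s,i,v}$, where $t=t'[s,i\leftarrow v]$. The entries of the resulting $\kappa(t')\times\kappa(t')$ matrix are thus distinct symbols, and its determinant is a nonzero polynomial in $g$ and $\zeta$. Fix $\zeta$ so that these finitely many determinants remain nonzero in $\FF$. Then every slot can be solved.

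\emph{Locality.} Let $t'$ own $x_i(t)$. Since $\sigma(t')\ge\sigma(t)$ and $i$ is marked in $t'$ at level $\sigma(t)$, we have $\Phi(t)\cup\{i\}\subseteq\Phi(t')$. Every other slot $t''$ in which $x_i(t)$ occurs has $\sigma(t'')=\sigma(t)$, and so
\[
\Phi(t'')\subseteq\Phi(t)\cup\{i\}\subseteq\Phi(t').
\]
By induction along the processing order, the inputs owned by $t'$ depend only on the data of slots $t^0$ with $\Phi(t')\subseteq\Phi(t^0)$. These inputs belong to ENs in $\Phi(t')$. Therefore $x_i$ depends only on the data of slots $t^0$ with $i\in\Phi(t^0)$.

We now have a virtual scheme with $Mn$ streams in $n$ slots. Take the direct sum of its versions under all permutations of the users and of the ENs. Every user then has the same number of streams, and Lemma~\ref{virt} gives the NDLT $N/M$. The load is the average of $|\Phi|$ over the streams, namely $\frac1{Mn}\sum_t\kappa(t)|\Phi(t)|=\EE|\Phi(o(i,t))|$.
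\end{proof}

\subsubsection{Choice of the levels}
We first bound the two quantities in Lemma~\ref{own}. Call $i\in T$ \emph{pivotal} for $T\in\cF_s$ if $T\setminus\{i\}\notin\cF_s$. Let $\pi_s$ be the largest number of pivotal elements of any member of $\cF_s$, with $\pi_s=0$ if $\cF_s$ is empty.

An input owned by $t'$ has the form $x_i(t)$ with $t=t'[s,i\leftarrow v]$, where $i\in T_s(t')$ and $s=\sigma(t)\le\sigma(t')$. If $s<\sigma(t')$, then $v\ne0$ and $i$ is pivotal for $T_s(t')$. Writing $\sigma=\sigma(t')$, we obtain
\begin{equation}\label{kap}
\kappa(t')\le q_\sigma|T_\sigma(t')|+\sum_{s<\sigma}(q_s-1)\pi_s .
\end{equation}

For a uniform slot, the sets $T_s$ are independent, and $T_s$ contains each EN independently with probability $1/q_s$. Let $p_s=\max_i\Pr\{T_s\cup\{i\}\in\cF_s\}$. The set $\Phi(o(i,t))$ is contained in the set $\Phi$ of the slot obtained from $t$ by marking $i$ at every level. Hence
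\begin{equation}\label{load}
\EE|\Phi(o(i,t))|\le1+\sum_s\frac M{q_s}\prod_{s'<s}p_{s'} .
\end{equation}

A single level cannot control both quantities, because its rare slots with many marks own too many inputs. Further levels absorb these slots. They mark more ENs but are seldom reached. The difficulty is to keep the sum in \eqref{kap} from growing with the number of levels, and we do so by choosing overloaded sets with few pivotal elements.

\begin{lemma}\label{levels}
For every $M$ and every integer $m\ge3$, the levels can be chosen so that the right side of \eqref{kap} is at most $(1+2/m+2/m^2)M$ and the sum in \eqref{load} is at most $24m^3(\lceil\ln8m\rceil+2)$.
\end{lemma}

The proof is in Appendix~\ref{alevels}. For $m=\lceil3/\delta\rceil$ we have $2/m+2/m^2\le\delta$, so Lemmas~\ref{own} and~\ref{levels} prove part (b).

For part (a), take $m=3$. The two bounds of Lemma~\ref{levels} are then at most $2M$ and $3888$. In front of these levels place a level $0$ with
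\[
q_0=1+\Big\lfloor\frac{N-2M}8\Big\rfloor,\qquad\cF_0=\{T:|T|\ge8\},
\]
so that $\pi_0\le8$. If $\sigma=0$, then $|T_0|\le\min\{7,M\}$, and \eqref{kap} gives $\kappa\le7(q_0-1)+M\le N$. If $\sigma>0$, it gives $\kappa\le8(q_0-1)+2M\le N$.

Put $\lambda=M/q_0$. For $N\ge12M$ we have $\lambda\le8M/(N-2M)\le0.8$. Moreover $p_0\le\binom M7q_0^{-7}\le\lambda^7/7!$. By \eqref{load}, the load is at most
\[
1+\lambda+\frac{3888}{5040}\lambda^7\le1+\frac54\lambda\le1+\frac{10M}{N-2M}\le1+\frac{12M}N .
\]
In both parts, larger loads are reached by replicating a fraction of each task at all ENs.

\subsubsection{Small computation loads}
For part (c), use \eqref{vc} with one level and $q_1=N$, and keep only the slots with at most two marks. An output involves no input from a slot with more marks, so the restricted matrices still commute.

Let a slot $t$ with $T_1(t)\ne\emptyset$ own the $N$ inputs $x_i(t[1,i\leftarrow v])$, $0\le v<N$, where $i=\min T_1(t)$. Set all inputs without an owner to zero. Each such slot carries one stream for every user, with $\Phi=T_1(t)$. An input owned by $t$ occurs only in $t$ and possibly in one slot whose marked set is $T_1(t)\setminus\{i\}$. We may therefore solve the doubly marked slots first and the singly marked slots next. Solvability and locality follow as in Lemma~\ref{own}.

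Each user has
\[
d=M(N-1)^{M-1}+\binom M2(N-1)^{M-2}
\]
streams in $d+(N-1)^M$ slots. The load is $1+\binom M2(N-1)^{M-2}/d=r_0$, and the NDLT is
\[
1+\frac{(N-1)^M}d=1+\frac{(N-1)(2-r_0)}M .
\]
Keeping only the slots with at most one mark gives load $1$ and NDLT $1+(N-1)/M$. Time sharing gives the loads in between.

\subsubsection{Uploading}
All the partitions above are symmetric in the users and in the ENs. By \cite[Theorem 3]{LTC}, splitting the tasks evenly over all sets of $\ell$ ENs has NULT $1+(N-1)\ell/M$. This is affine in $\ell$, so uploading the subtasks of each order in turn takes $1+(N-1)r/M$. The proof of Theorem~\ref{t3} is complete.

\subsection{Proof of Converse for Theorem~\ref{t4} and Corollary~\ref{c2}}\label{pconv}
We have already seen that $\tau^d\ge\max\{N/M,1\}$. At load $r$, at least a fraction $2-r$ of all bits is computed at a single EN. Averaging Lemma~\ref{cut} over all $\cA$ and $\cB$ of size $1$ gives $\tau^d\ge1+(N-1)(2-r)/M$.

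Now let $N\ge M$ and $k=M-1$. On average over $i$ and $j$, a fraction $1-r/M$ of task $j$ is not computed by EN $i$. Averaging Lemma~\ref{cut} over $\cA$ and $\cB$ gives the second bound of Theorem~\ref{t4}. That bound exceeds $N/M$ unless $r\ge1+(M-1)/(N-M+1)$. Corollary~\ref{c2} follows by comparison with Theorem~\ref{t3}.

For completeness, let $N\le M$. If $r<N$, a fraction of the bits bounded away from zero lies in subtasks with $|\Phi|\le N-1$. For such a subtask $(j,\Phi)$, Lemma~\ref{cut} with $\cA\supseteq\Phi$ and $\cB=[N]\setminus\{j\}$ gives $\tau^d\ge1+\omega_{j,\Phi}/(N-1)$. Zero-forcing from $N$ ENs achieves $\tau^d=1$ at load $N$. Hence $r_b^*=r_p^*=N$.

\section{Conclusion}\label{conc}
When users outnumber ENs, the downloading time of full cooperation can be attained without full replication. We found the exact load required under binary offloading. Under partial offloading, a bounded load suffices for any fixed ratio $N/M>1$, and load $2$ suffices once $N\ge12M$.

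Several questions remain. We have not determined $r_p^*$ exactly. For $N=(1+\delta)M$ with $M$ large and $\delta$ small, our bounds are of order $1/\delta$ and $\delta^{-3}\log(1/\delta)$. At load $2$, the converse requires only $N\ge2M-2$. The NDLT at intermediate loads is not determined either, and our results do not settle the question of \cite{EAV} on bounded cooperation in square networks. Finally, like other asymptotic alignment schemes, ours need very long symbol extensions.

\appendices
\section{Proof of Lemma~\ref{virt}}\label{avirt}
\emph{Removing the leakage.} Index the links $(j,i)$ by $e$, and let $\partial_e=\partial/\partial g_e$ act entrywise on $\FF^n$. In multi-index notation, define the $\mathbb C$-linear Taylor operator
\[
\Psi x=\sum_\alpha\frac1{\alpha!}E^\alpha(\partial^\alpha x).
\]
The sum is finite because any product of $n$ of the matrices $E_e$ vanishes. Let $1_e$ be the unit multi-index at $e$. Since $\partial^\alpha(g_ex)=g_e\partial^\alpha x+\alpha_e\partial^{\alpha-1_e}x$ and the $E_e$ commute,
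\begin{equation}\label{taylor}
\Psi(g_ex)=(g_eI+E_e)\Psi x .
\end{equation}
Each coordinate of $(I-\Psi)x$ depends only on earlier coordinates of $x$. Hence $(I-\Psi)^n=0$, and $\Psi^{-1}=\sum_{k<n}(I-\Psi)^k$ is again a differential operator with coefficients in $\FF$.

EN $i$ forms $\hat x_i=\Psi^{-1}x_i$, which involves only data that it knows. Put $\hat y_j=\sum_ig_{ji}\hat x_i$. By \eqref{taylor}, we have $\Psi\hat y_j=y_j$.

\emph{Signal spaces.} Let $\cV_D$ be the space of polynomials of degree at most $D$ in the $g_e$. Take every $a_{j,t}$ in $\cV_D$, with its coefficients serving as data symbols. Every entry of $\hat x_i$ and $\hat y_j$ is a finite sum of terms $f\,\partial^\alpha a_{j',t'}$, where $f\in\FF$ and $\alpha$ do not depend on $D$. So there are a nonzero polynomial $Q$ and an integer $D_0$ such that, for every $D$, all these entries lie in $Q^{-1}\cV_{D+D_0}$. Let $\Gamma=\dim\cV_{D+D_0}$.

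\emph{Transmission.} A block consists of $\Gamma$ channel uses for each of the $n$ slots. In a use $u$ belonging to slot $t$, EN $i$ sends $\hat x_i(t)$ evaluated at the current channel matrix $G(u)$, divided by a common factor $\beta(G(u))$. We take $\beta$ to be the maximum of $1$ and the norms of the vectors that map the data symbols to the values $\hat x_i(t)$. It is finite almost surely, and independent data symbols of power $P$ then meet the power constraint. After multiplying by $\beta$, user $j$ has a noisy value of $\hat y_j(t)$ at $G(u)$.

A nonzero rational function vanishes at $G(u)$ with probability zero. Each new evaluation point therefore lowers the dimension of the remaining kernel by one, so evaluation at $\Gamma$ independent points is almost surely injective on $Q^{-1}\cV_{D+D_0}$. Without noise, user $j$ thus recovers $\hat y_j$, then $y_j=\Psi\hat y_j$, and then its data symbols. These operations are linear and depend only on the channel states.

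With noise, each data symbol is received free of interference in Gaussian noise of some variance $\xi$. This variance is known to the user, is finite almost surely, and does not depend on $P$. Coding over many blocks achieves $\EE\log(1+P/\xi)$ bits per symbol, which is at least $(1-o(1))\log P$ by Fatou's lemma. Each stream thus obtains $\dim\cV_D/(n\Gamma)$ DoF. This tends to $1/n$ as $D\to\infty$, which gives the NDLT $n/d$.

\section{Proof of Lemma~\ref{checks}}\label{achecks}
The case $N=M$ is trivial. Otherwise, let $\Pi^0$ be a complex matrix with the required zero pattern and generic remaining entries. Fix any $N-M$ columns. A nonempty set of rows, allotted to the ENs in $\cJ$, has at most $\sum_{i\in\cJ}m_i$ members. Its supports cover at least $|\cC_\cJ|-M$ of the fixed columns. By Hall's theorem, every maximal minor of $\Pi^0$ is therefore nonzero. Since the dual of an MDS code is MDS, a basis matrix $G^0\in\mathbb C^{N\times M}$ of $\ker\Pi^0$ has all its $M\times M$ minors nonzero.

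For a set $U$ of $M+1$ users, let $\theta_U(G)$ be the row vector supported on $U$ whose entries are the signed $M\times M$ minors of those rows of $G$. Then $\theta_U(G)G=0$ identically. Any $M$ rows of $G^0$ are independent, so the vectors $\theta_U(G^0)$ with $U\subseteq\cC_i$ span all parity checks of $G^0$ supported in $\cC_i$. Write each row of $\Pi^0$ as a combination of these vectors, and define $\Pi$ by the same combinations of the $\theta_U(G)$. Then $\Pi G=0$, and $\Pi$ has the required supports. It has full rank over $\FF$ because it does at $G=G^0$.

\section{Proof of Lemma~\ref{cut}}\label{acut}
Split the outputs into three parts. Let $W_\cB$ be those of the users in $\cB$, let $W_\cA$ be the subtasks of the other users with $\Phi\subseteq\cA$, and let $W'$ be the rest. All information quantities below are conditioned on $W'$ and on the channel matrices. Write $Y_\cB$ and $Y_{\cB^c}$ for the received sequences. Fano's inequality and the chain rule give
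\[
H(W_\cB)+H(W_\cA)\le I(W_\cA,W_\cB;Y_\cB)+I(W_\cA;Y_{\cB^c}\mid Y_\cB,W_\cB)+o(\widetilde L).
\]
By the power constraint and Jensen's inequality, the first term is at most $T^d(k\log P+O(1))$.

Given $W_\cB$ and $W'$, the signals of all ENs outside $\cA$ are known. Inverting the submatrix $G_{\cB,\cA}$ then recovers each $Y_j$ with $j\notin\cB$ from $Y_\cB$, up to the error $Z_j-G_{j,\cA}G_{\cB,\cA}^{-1}Z_\cB$. The second term is therefore at most
\[
T^d\sum_{j\notin\cB}\EE\log\big(1+\|G_{j,\cA}G_{\cB,\cA}^{-1}\|^2\big).
\]
This expectation does not depend on $P$. By Cramer's rule and the moment assumption, it is finite if $\EE\log^-|\det G_{\cB,\cA}|<\infty$, where $\log^-z=\max\{0,-\log z\}$. That follows by induction on $k$. The determinant equals $a(g-z)$, where $g$ is one entry, $a$ is its cofactor, and $(a,z)$ is independent of $g$. The bounded density gives $\sup_z\EE\log^-|g-z|<\infty$.

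Finally,
\[
H(W_\cB)+H(W_\cA)=\widetilde L\Big(k+\sum_{j\notin\cB}\sum_{\Phi\subseteq\cA}\omega_{j,\Phi}\Big).
\]
Dividing by $k\widetilde L$ and taking limits proves the lemma.

\section{Proof of Lemma~\ref{levels}}\label{alevels}
Let $c=\lceil\ln8m\rceil$. For $s\ge1$, put
\[
\mu_s=3m^2(s+c),\qquad k_s=\Big(1+\frac1m\Big)\mu_s,\qquad z_s=\frac M{m2^s\mu_s}.
\]
Both $\mu_s$ and $k_s$ are integers. Let $S$ be the first $s$ with $z_s<2$, and set $q_S=1$ and $\cF_S=\emptyset$.

For $s<S$, let $q_s=\lfloor z_s\rfloor$ and $b_s=\mu_sq_s\le M/(m2^s)$. Partition the ENs into $\lceil M/b_s\rceil$ groups of size at most $b_s$. A set is overloaded at level $s$ if it has more than $k_s$ elements in some group.

For every $s\le S$ we have $q_s\ge z_s/2$, and hence
\begin{equation}\label{mq}
M/q_s\le m2^{s+1}\mu_s .
\end{equation}
In particular, a level $s<S$ has at most $m2^{s+1}$ groups.

\emph{Number of owned inputs.} If an overloaded set has a pivotal element, then exactly one group exceeds $k_s$. That group contains exactly $k_s+1$ elements of the set, including all the pivotal ones. So $\pi_s\le k_s+1\le(1+2/m)\mu_s$, and
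\[
(q_s-1)\pi_s\le(1+2/m)b_s .
\]
If $\sigma<S$, the set $T_\sigma$ has at most $k_\sigma$ elements in each group, so
\[
q_\sigma|T_\sigma|\le q_\sigma k_\sigma\lceil M/b_\sigma\rceil\le(1+1/m)(M+b_\sigma).
\]
If $\sigma=S$, then $q_\sigma|T_\sigma|=M$. Since $\sum_sb_s\le M/m$, the right side of \eqref{kap} is at most
\[
\Big(1+\frac1m\Big)M+\Big(1+\frac2m\Big)\frac Mm=\Big(1+\frac2m+\frac2{m^2}\Big)M .
\]

\emph{Computation load.} If $T_s\cup\{i\}$ is overloaded, some group contains at least $k_s$ elements of $T_s$. The count in a group is dominated by a binomial variable of mean $\mu_s$. By the Chernoff bound, it reaches $k_s$ with probability at most
\[
e^{-\mu_s/(3m^2)}=e^{-s-c}\le\frac{e^{-s}}{8m}.
\]
A union bound over the groups gives $p_s\le(2/e)^s/4\le1/4$. By \eqref{mq}, the sum in \eqref{load} is at most
\[
\sum_{s\ge1}m2^{s+1}\mu_s4^{1-s}=24m^3\sum_{s\ge1}2^{-s}(s+c)=24m^3(c+2).
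\]

\end{document}
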